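\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\newcommand{\FastCenter}{\textrm{FastCenter}}
\newcommand{\Balance}{\textrm{Balance}}

\title{Centerpoints of Quality $\Omega(1/d)$ in Matrix Multiplication Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

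\begin{abstract}
A point is an $\alpha$-centerpoint of a finite set in $\R^d$ if no closed halfspace containing it holds less than an $\alpha$-fraction of the set. Quality $\alpha=1/(d+1)$ can always be attained, and nothing larger can be guaranteed. Hajiaghayi (2026) recently attained it in polynomial time, with an exponent in the thousands. The fastest known algorithms, due to da Fonseca and Dutta (2026) following Dutta and Pisula [SODA, 2026], solve $\Ot(d^3)$ linear systems for quality $\Omega(1/d^2)$, or $\Ot(d^2)$ linear programs for quality $\Omega(1/(d\log d\log\log d))$.

We give a randomized algorithm that computes a $\frac{1-\e}{2(d+1)}$-centerpoint of an arbitrary rational point set, for any fixed $\e>0$, with $\Ot(d^{\omega})$ arithmetic operations. Here $\omega<2.372$ is the matrix multiplication exponent, and the hidden factor is polylogarithmic in $d$ and in the \emph{number of bits} per coordinate. Up to this factor, the cost is that of a single Radon point. The algorithm solves no linear programs and looks at only $\Ot(d)$ random points, whereas the standard reduction by sampling needs about $d^2$. We show that the number of coordinates it reads is optimal up to the same factor.

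The main ingredient is a way of balancing the leverage scores of all input points in polylogarithmically many rounds of uniform sampling. It also gives certified Tverberg partitions of $n$ points into $\Omega(n/(d\log d))$ parts in $\Ot(nd^{\omega-1})$ time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $P$ be a multiset of $n$ points in $\R^d$. The \emph{depth} of $x\in\R^d$ is the least number of points of $P$ in a closed halfspace containing $x$. A point of depth at least $\alpha n$ is an \emph{$\alpha$-centerpoint}, and $\alpha$ is its \emph{quality}. By Rado's theorem~\cite{Rado}, every $P$ has a $\frac1{d+1}$-centerpoint, and the vertices of a simplex show that this is sharp. Centerpoints play the role of the median in geometric divide-and-conquer, robust statistics and fault-tolerant distributed computing. They are often needed many times and in high dimension, so the question is how quickly one can get close to Rado's bound.

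As in most work on this problem, we measure time by the number of arithmetic operations and comparisons on a Real RAM, and a uniformly random input point can be accessed at unit cost. The coordinates are rational, with numerators and denominators of at most $B$ bits. We make no general position assumption. We fix $\omega\in(2,2.372)$ such that $d\times d$ matrices can be multiplied in time $O(d^\omega)$~\cite{ADWXXZ}. In our bounds, $\Ot(\cdot)$ hides powers of $\log d$, $\log B$ and, when the whole input is read, $\log n$. By comparison, the running time of a weakly polynomial linear programming solver grows with $B$ itself.

\paragraph*{Previous Results}
Clarkson, Eppstein, Miller, Sturtivant and Teng~\cite{CEMST} obtained quality $\Omega(1/d^2)$ in time $\Ot(d^9)$ by repeatedly replacing $d+2$ points with their Radon point, which is found by solving one linear system. Har-Peled and Jones~\cite{HJ} reduced the time to $\Ot(d^7)$. Cherapanamjeri~\cite{Cher} reached quality $\Omega(1/d)$ in polynomial time for a relaxed problem, in which the input is smoothed or the halfspaces may be shifted slightly.

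Dutta and Pisula~\cite{DP} replaced Radon points by Tverberg points with logarithmically many parts. They obtained quality $\Omega(1/(d\log d\log\log d))$ for arbitrary inputs from $\Ot(d^3)$ linear programs, in weakly polynomial time $\Ot(d^{5.5})$. Da Fonseca and Dutta~\cite{FD} lowered the number of linear programs to $\Ot(d^2)$, and the time for quality $\Omega(1/d^2)$ to $\Ot(d^{3+\omega})$. Most recently, Hajiaghayi~\cite{Haj} used approximation of mixed volumes to compute exact Tverberg partitions, and hence $\frac1{d+1}$-centerpoints, in randomized polynomial time. His stated bound has exponent $1901$ in the dimension of an auxiliary instance, and is not intended to compete with the algorithms above. Table~\ref{tab:comp} lists these results.

\begin{table}[h]
\centering
\caption{Centerpoint algorithms that are polynomial in the dimension. The first three bounds do not depend on $B$.}
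\label{tab:comp}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Algorithm} & \textbf{Quality} & \textbf{Running time}\\ \hline
Clarkson et al.~\cite{CEMST} & $\Omega(1/d^2)$ & $\Ot(d^9)$\\ \hline
Har-Peled \& Jones~\cite{HJ} & $\Omega(1/d^2)$ & $\Ot(d^7)$\\ \hline
da Fonseca \& Dutta~\cite{FD} & $\Omega(1/d^2)$ & $\Ot(d^{3+\omega})$\\ \hline
Cherapanamjeri~\cite{Cher} & $\Omega(1/d)$, relaxed & polynomial\\ \hline
Dutta \& Pisula~\cite{DP} & $\Omega(1/(d\log d\log\log d))$ & $\Ot(d^3)$ linear programs\\ \hline
da Fonseca \& Dutta~\cite{FD} & $\Omega(1/(d\log d\log\log d))$ & $\Ot(d^2)$ linear programs\\ \hline
Hajiaghayi~\cite{Haj} & $1/(d+1)$ & $\mathrm{poly}(n,d,B)$\\ \hline
\textbf{This paper} & $(1-\e)/(2(d+1))$ & $\Ot(d^{\omega})$\\ \hline
\end{tabular}
\end{table}

The fast algorithms in the table start from a random sample large enough to approximate all halfspaces at once. At quality $1/d$ such a sample has about $d^2$ points, so merely reading it takes time $d^3$.

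\paragraph*{Radial Isotropic Position}
A set of vectors is in \emph{radial isotropic position} if, once each is scaled to unit length, their second moment matrix is a multiple of the identity. A linear map that achieves this is known as Tyler's estimator~\cite{Tyler} or a Forster transform~\cite{Forster}. Cherapanamjeri~\cite{Cher} used such transforms to test candidate centerpoints inside an outer descent procedure, and this is the earlier idea closest to ours.

Computing even one transform is expensive. The strongly polynomial algorithms~\cite{DTK,DR} have large exponents. The algorithm of Jambulapati, Li and Tian~\cite{JLT} takes time roughly $nd^{\omega-1}\log\chi$ for $n$ vectors, where $\chi$ is the ratio of the largest to the smallest scaling factor. Their bound on $\log\chi$ is linear in $d$ even for smoothed inputs. We need only a one-sided version of the transform, at low accuracy. For this version we replace the factor $n$ by $\Ot(d)$, and the logarithm of the range of the scaling factors by a power of its double logarithm.

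\subsection{Our Contribution}

Our main result is that, up to polylogarithmic factors, a point within a factor $2+\e$ of Rado's bound costs no more than a Radon point.

\begin{theorem}
\label{thm:main}
Let $\e,p_f\in(0,1/2)$, and let $P$ be a multiset of $n$ points in $\R^d$ with $B$-bit rational coordinates.
\begin{enumerate}[label=(\roman*)]
\item With probability at least $1-p_f$, the algorithm \FastCenter{} returns a $\frac{1-\e}{2(d+1)}$-centerpoint of $P$. It uses $d\cdot\Phi$ independent uniform samples from $P$ and runs in time $d^\omega\cdot\Phi$, where
\[
\Phi=\Bigl(\frac1\e\log\frac{dB}{\e p_f}\Bigr)^{O(1)} .
\]
\item A Las Vegas algorithm returns a point of the same quality in expected time $\Ot\bigl((n+d)d^{\omega-1}\bigr)\cdot\e^{-O(1)}$.
\end{enumerate}
\end{theorem}

Part (i) does not involve $n$, and it applies equally to any probability distribution on $B$-bit points from which we can draw samples.

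\paragraph*{Bit-Complexity}
The output is an explicit rational convex combination of input points, and the depth guarantee holds for this very point. All numbers computed along the way have length polynomial in $d$, $B$, $1/\e$ and $1/p_f$ (and $\log n$, in part (ii)). For fixed $\e$ and $p_f$ the algorithms are therefore also polynomial in the bit model.

\paragraph*{A Lower Bound}
\FastCenter{} reads $\Ot(d^2)$ coordinates. This is necessary even for finding a point of depth two, and so, taking $n$ polynomial in $d$, for any inverse polynomial quality.

\begin{theorem}
\label{thm:lower}
Let $n\ge d\ge4$. For every randomized algorithm that reads at most $d^2/8$ coordinates of its input, there is a set of $n$ points in $\Z^d$, with coordinates of $O(d\log n)$ bits, on which it returns a point of depth at least $2$ with probability less than $1/3$.
\end{theorem}

\paragraph*{Computing Tverberg Partitions}
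A \emph{Tverberg partition} of $P$ is a partition whose parts have convex hulls with a common point. There is always one with $\lceil n/(d+1)\rceil$ parts. Apart from the exact algorithm of~\cite{Haj}, polynomial algorithms give $\Omega(n/(d^2\log d))$ parts~\cite{HZ} or roughly $\sqrt{n/d}$ parts~\cite{DP}, and they obtain the convex coefficients by linear programming. We come within a logarithmic factor of the optimal number of parts, using two linear systems per part.

\begin{theorem}
\label{thm:tverberg}
For $d\ge2$, a Las Vegas algorithm computes a Tverberg partition of $P$ into $\Omega(n/(d\log d))$ parts in expected time $\Ot(nd^{\omega-1})$. It also returns a common point and its convex coefficients in every part.
\end{theorem}

Three limitations should be stated. We do not reach the sharp constant $1/(d+1)$, and the factor $2$ is inherent in our certificate of depth. The algorithms are not strongly polynomial, because of the factors $\log B$. Finally, the exponent in $\Phi$ is large, and we have not tried to optimize it.

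\paragraph*{Overview of Our Algorithm}
Lift the points to vectors in $\R^{d+1}$. Suppose we can weight these vectors so that no leverage score is much above $(d+1)/n$. Then a short argument shows that their weighted mean has quality almost $\frac1{2(d+1)}$, so no outer search is needed. The work lies in finding the weights, and it uses three ideas.

First, we never estimate the true leverage score of a vector. We use its \emph{expected score within a random sample of size $O(d)$}. This is a bounded scalar, so polylogarithmically many sample matrices estimate it for all points simultaneously. At the end, Jensen's inequality turns a bound on it into a bound on the true score. That uniform samples give useful upper bounds on leverage scores, and that large scores can be reduced by reweighting, are ideas of Cohen et al.~\cite{CLMMPS}.

Second, we add independent noise of magnitude $\Delta$ to the logarithms of the weights. The rule that lowers a log-weight by $\Delta$ times its excess score then preserves the coordinatewise order. As in the theorem of Crandall and Tartar~\cite{CT}, this makes it nonexpansive in the maximum norm, and a slight damping makes it a contraction. We can thus take steps of any size $\Delta$.

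Third, we begin with a huge $\Delta$ and halve it repeatedly, as $\e$-scaling does in Bertsekas's auction algorithm~\cite{Bert}. The key step, Lemma~\ref{l:proximity}, says that after a halving no log-weight needs to move by more than $\Ot(\Delta)$. The reason is that the number of points that move by more than $h\Delta$ decays geometrically in $h$.

Altogether there are polylogarithmically many rounds. When a point is sampled, we find its current weight by replaying the earlier rounds for that point.

\paragraph*{Outline of the paper}
Section~\ref{sec:background} collects standard tools and relates balanced weights to depth. Section~\ref{sec:main} presents the algorithm and proves Theorem~\ref{thm:main}. Theorems~\ref{thm:tverberg} and~\ref{thm:lower} are proved in Sections~\ref{sec:tverberg} and~\ref{sec:lower}, and Section~\ref{sec:appl} gives two applications.

\section{Background}
\label{sec:background}

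Throughout, $D:=d+1$ and $[n]:=\{1,\dots,n\}$. We use the following standard bounds.

\begin{lemma}[see \cite{LLS}]
\label{l:approx}
For $\zeta,\varphi\in(0,1/2)$, a sequence of $O(\zeta^{-2}(D+\log(1/\varphi)))$ independent uniform samples from $P$ has the following property with probability at least $1-\varphi$. For every closed halfspace, the fractions of the sample and of $P$ that it contains differ by at most $\zeta$.
\end{lemma}

\begin{lemma}[see \cite{BLM} for (a) and (b), and \cite{Tropp} for (c)]
\label{l:tails}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item (Hoeffding) The average of $Z$ independent variables in $[0,1]$ differs from its mean by more than $s$ with probability at most $2e^{-2Zs^2}$.
\item (Bernstein) A sum of independent centered variables, each of absolute value at most $c$ and with total variance at most $v$, exceeds $s$ with probability at most $\exp(-s^2/(2v+2cs/3))$.
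\item (Matrix Chernoff) Let $A$ be a sum of independent positive semidefinite $k\times k$ matrices of norm at most $c$, with $\E A=I$. Then $A\succeq I/2$ with probability at least $1-ke^{-1/(8c)}$.
\end{enumerate}
\end{lemma}

Inverting a $D\times D$ matrix, finding a maximal independent set of its rows, and solving a possibly singular linear system each take time $O(D^\omega)$~\cite{IMH}.

Put $\psi(s):=s/(1+s)$. For a positive definite matrix $M$, a vector $a$ and $W>0$, the Sherman--Morrison formula gives
\begin{equation}
\label{eq:sm}
W a^\top(M+Waa^\top)^{-1}a=\psi(Wa^\top M^{-1}a).
\end{equation}
Since $a^\top C^{-1}a=\max_v\,(2\ip av-v^\top Cv)$ for $C\succ0$, this quantity is a convex, nonincreasing function of $M$. For $A\succeq0$ and $C\succ0$, put
\begin{equation}
\label{eq:ell}
\ell(A,C):=\tr\bigl(A(A+C)^{-1}\bigr)=D-\tr\bigl(C(A+C)^{-1}\bigr).
\end{equation}
The first expression shows that $\ell$ is nonincreasing in $C$. The second shows that it is nondecreasing in $A$ and at most $D$. Also, $\ell(cA,cC)=\ell(A,C)$ for $c>0$.

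\subsection{Balanced Weights and Depth}

Write $P=\{p_1,\dots,p_n\}$. Let $a_i\in\Z^D$ be the vector $(p_i,1)$ multiplied by the product of the (positive) denominators of $p_i$. Then
\[
\|a_i\|^2\le e^{b},\qquad\text{where } b:=\lceil 2dB+\ln D\rceil .
\]
For $z\in\R^D$ with $z_D>0$, let $\pi(z):=(z_1,\dots,z_d)/z_D$. Every closed halfspace has the form $\{x:\ip{(x,1)}v\ge0\}$. It contains $p_i$ exactly when $\ip{a_i}v\ge0$, and it contains $\pi(z)$ exactly when $\ip zv\ge0$.

\begin{definition}
A nonzero vector $w\in\R^n_{\ge0}$ is \emph{$\kappa$-balanced} if
\[
w_i^2\ip{a_i}v^2\le\frac\kappa n\sum_{k=1}^n w_k^2\ip{a_k}v^2\qquad\text{for all } i\in[n],\ v\in\R^D .
\]
Its \emph{mean} is $\bar z:=\frac1n\sum_i w_ia_i$.
\end{definition}

There is an equivalent normalized form. Let $V:=\spn\{a_i:w_i>0\}$, regard $\Sigma:=\frac1n\sum_iw_i^2a_ia_i^\top$ as a positive definite operator on $V$, and put $u_i:=\Sigma^{-1/2}w_ia_i$. Then
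\begin{equation}
\label{eq:iso}
\frac1n\sum_iu_iu_i^\top=I_V,\qquad\text{and $w$ is $\kappa$-balanced if and only if } \max_i\|u_i\|^2\le\kappa .
\end{equation}
The number $\|u_i\|^2/n$ is the \emph{leverage score} of $w_ia_i$.

\begin{lemma}
\label{l:depth}
Let $w$ be $\kappa$-balanced and $0\le\delta<1$. Suppose that $z\in\R^D$ satisfies
\begin{equation}
\label{eq:close}
|\ip{z-\bar z}v|\le\frac\delta n\sum_iw_i|\ip{a_i}v|\qquad\text{for all }v\in\R^D .
\end{equation}
Then $z_D>0$, and $\pi(z)$ is a $\frac{1-\delta}{2\kappa}$-centerpoint of $P$.
\end{lemma}

\begin{proof}
Taking $v$ to be the last unit vector in~\eqref{eq:close} gives $z_D\ge(1-\delta)\bar z_D>0$. For the same $v$, balance at the index maximizing $w_i\ip{a_i}v$ shows that at least $n/\kappa$ weights are positive.

Now let $\ip zv\ge0$, and put $f_i:=w_i\ip{a_i}v$ and $F:=\max_i|f_i|$. If $F=0$, the halfspace given by $v$ contains every point of positive weight, and we are done. Otherwise balance gives $F^2\le\frac\kappa n\sum_if_i^2\le\frac{\kappa F}n\sum_i|f_i|$, so $\sum_i|f_i|\ge nF/\kappa$. By~\eqref{eq:close}, $\sum_if_i\ge-\delta\sum_i|f_i|$. Hence
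\[
F\cdot|\{i:f_i>0\}|\ \ge\ \sum_i\frac{f_i+|f_i|}2\ \ge\ \frac{1-\delta}2\cdot\frac{nF}\kappa .\qedhere
\]
\end{proof}

The factor $2$ cannot be removed from this lemma. For $P=\{\pm e_1,\dots,\pm e_d\}$, equal weights are $D$-balanced. An arbitrarily small increase in the weight of $e_1$ moves $\pi(\bar z)$ to a point of quality $1/(2d)$.

A small sample is enough to meet condition~\eqref{eq:close}. The reduction from all directions to the $n$ directions $u_k$ in the next proof follows Cohen and Peng's analysis of $\ell_1$ row sampling~\cite{CP}.

\begin{lemma}
\label{l:mean}
Let $w$ be $\kappa$-balanced, let $\delta,\varphi\in(0,1)$, and let $i_1,\dots,i_N$ be independent and uniform in $[n]$, where $N\ge4\kappa\delta^{-2}\ln(2n/\varphi)$. With probability at least $1-\varphi$, the vector $z:=\frac1N\sum_lw_{i_l}a_{i_l}$ satisfies~\eqref{eq:close}.
\end{lemma}

\begin{proof}
Let $g:=\Sigma^{-1/2}(z-\bar z)$ and fix $k\in[n]$. By~\eqref{eq:iso}, for a uniform index $i$ the variable $\ip{u_i}{u_k}$ has absolute value at most $\kappa$ and second moment $\|u_k\|^2\le\kappa$. The number $\ip g{u_k}$ is the average of $N$ centered copies of it. By Bernstein's inequality, $|\ip g{u_k}|>\delta$ with probability at most $2e^{-N\delta^2/(4\kappa)}\le\varphi/n$. Suppose this happens for no $k$. Applying $\Sigma^{1/2}$ to the identity $g=\frac1n\sum_k\ip g{u_k}u_k$ gives
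\[
z-\bar z=\frac1n\sum_k\ip g{u_k}\,w_ka_k ,
\]
and~\eqref{eq:close} follows.
\end{proof}

\section{Main Result}
\label{sec:main}

We now describe the algorithm. Let $\delta\le1/100$ be the reciprocal of an integer, let $\varphi\in(0,1/8]$, and put $m:=D/\delta$.

Given \emph{log-weights} $t\in\R^n$ and a \emph{noise level} $\Delta>0$, a \emph{trial} consists of indices $i_1,\dots,i_m$, uniform in $[n]$, and numbers $\xi_1,\dots,\xi_m$, uniform in $[0,1]$, all independent. Put
\[
W_k:=e^{t_{i_k}+\Delta\xi_k},\qquad M:=I+\sum_{k=2}^mW_k\,a_{i_k}a_{i_k}^\top .
\]
The \emph{score} of $i\in[n]$ is
\begin{equation}
\label{eq:score}
\tau^\Delta_i(t):=\E\,\psi\bigl(e^{t_i+\Delta\xi_1}\,a_i^\top M^{-1}a_i\bigr)\in[0,1].
\end{equation}
By~\eqref{eq:sm}, this is the expected leverage score of the first vector of the trial, regularized by $I$, given that $i_1=i$. The remaining parameters are
\begin{align*}
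G&:=\lceil D(b+\ln D)+b+\ln(2n/\delta)\rceil, & \nu&:=\lceil D/\varphi\rceil, & \Delta_j&:=2^{-j}\nu G,\\
J&:=\lceil\log_2(\nu G/\delta)\rceil, & \sigma&:=\frac{\delta^2}{2J+2}, & \beta_j&:=\delta+2j\sigma,\\
R&:=\lceil2\delta\sigma^{-1}\ln(2n)\rceil, & \gamma&:=\frac{\sigma}{4(R+5)}, & \eta&:=\frac{\gamma\sigma}8,
\end{align*}
together with $K:=\lceil\gamma^{-1}\ln(2/\gamma)\rceil$ and $Z:=\lceil2\eta^{-2}\ln(2nK(J+1)/\varphi)\rceil$.

Phase $j$ of the algorithm uses noise level $\Delta_j$, has $K$ rounds, and brings every score down to at most $\beta_j+\sigma$. Note that $\Delta_J\le\delta$ and $\beta_J+\sigma\le\delta(1+\delta)$. With $\Lambda:=\log(dBn/(\delta\varphi))$ we have $J=O(\Lambda)$, and so the total number of trials is
\[
Q:=(J+1)KZ=(\Lambda/\delta)^{O(1)} .
\]

\begin{algorithm}[h]
\caption{Compute a $\frac{1-\e}{2(d+1)}$-centerpoint of $P$ (\FastCenter)}
\begin{algorithmic}[1]
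\Require Point set $P$, and $\e,p_f\in(0,1/2)$.
\State $\delta:=1/\lceil100/\e\rceil$, \ $\varphi:=p_f/4$
\State Replace $P$ by a sample as in Lemma~\ref{l:approx} with $\zeta=\delta/(2D)$, drawn lazily; let $n$ be its size
\State $w:=\Balance(P,\delta,\varphi)$
\State Draw $N:=\lceil8D\delta^{-2}\ln(2n/\varphi)\rceil$ independent uniform indices $i_1,\dots,i_N$
\State \Return $\pi\bigl(\sum_lw_{i_l}a_{i_l}\bigr)$, or any point if the sum is zero
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[h]
\caption{Compute balanced weights (\Balance). The vectors $t,y,w$ are stored implicitly.}
\begin{algorithmic}[1]
\Require Point set $P$, accuracy $\delta$, failure parameter $\varphi$.
\State $t^{(-1)}:=(R+3)\Delta_0\one$
\For{$j=0$ to $J$}
  \State $y:=0$
  \For{$K$ rounds}
    \State Run $Z$ fresh trials with log-weights $t:=t^{(j-1)}-\Delta_jy$ and noise level $\Delta_j$
    \State For every $i$, let $\hat\tau_i$ be the average over these trials of the variable in~\eqref{eq:score}
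    \State For every $i$, set $y_i:=(1-\gamma)\max\{0,\,y_i+\hat\tau_i-\beta_j\}$
    \State Round every $y_i$ down to a multiple of $\eta/4$
  \EndFor
  \State $t^{(j)}:=t^{(j-1)}-\Delta_jy$
\EndFor
\State Let $t:=t^{(J)}$, and choose $\theta$ uniformly from $\{0,G,2G,\dots,(\nu-1)G\}$
\State If $t_i<\theta$, set $w_i:=0$; otherwise take a rational $w_i>0$ with $e^{t_i}\le w_i^2\le e^{t_i+\delta}$
\State \Return $w$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Analysis of \Balance]
\label{thm:balance}
With probability at least $1-2\varphi$, the weights defined by \Balance{} are $(1+8\delta)D$-balanced. The algorithm can be implemented with $D(\Lambda/\delta)^{O(1)}$ uniform samples and in time $D^\omega(\Lambda/\delta)^{O(1)}$. Afterwards, the weights of any $N$ given points can be evaluated in time $(N+D)D^{\omega-1}(\Lambda/\delta)^{O(1)}$.
\end{theorem}

We first deduce the main theorem from this statement.

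\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The sample in line 2 has size polynomial in $D$, $1/\delta$ and $\log(1/\varphi)$, so $\Lambda=O(\log(dB/(\e p_f)))$. We never write this sample down. When one of its indices is first requested, we draw a point of the original set and record it in a search tree. The bounds on time and samples then follow from Theorem~\ref{thm:balance}.

With probability at least $1-4\varphi=1-p_f$, the conclusions of Lemma~\ref{l:approx}, Theorem~\ref{thm:balance} and Lemma~\ref{l:mean} all hold. By Lemma~\ref{l:depth}, the quality of the output for the original set is then at least
\[
\frac{1-\delta}{2(1+8\delta)D}-\frac\delta{2D}\ \ge\ \frac{1-10\delta}{2D}\ \ge\ \frac{1-\e}{2D}.
\]

(ii) Run \Balance{} on the original set, with the same $\delta$ and with $\varphi=1/8$, and evaluate all $n$ weights. We can test balance in time $O((n+D)D^{\omega-1})$. To do so, form $\Sigma$, restrict all vectors to the coordinates given by a maximal independent set of its rows, and compute the numbers $\|u_i\|^2=w_i^2a_i^\top\Sigma^{-1}a_i$ in these coordinates. Repeat until $w$ is $(1+8\delta)D$-balanced, which takes at most $4/3$ attempts in expectation. Then return $\pi(\bar z)$ and apply Lemma~\ref{l:depth}.
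\end{proof}

\subsection{Analysis of \Balance}

We begin with the properties of the scores that drive the argument.

\begin{lemma}
\label{l:scores}
Let $\Delta>0$ and $t\in\R^n$.
\begin{enumerate}[label=(\alph*)]
\item For $U\subseteq[n]$ and a trial, let $A_U:=\sum_{k:\,i_k\in U}W_ka_{i_k}a_{i_k}^\top$ and $C_U:=I+\sum_{k:\,i_k\notin U}W_ka_{i_k}a_{i_k}^\top$, where $k$ ranges over $[m]$. Then
\[
\frac mn\sum_{i\in U}\tau_i^\Delta(t)=\E\,\ell(A_U,C_U).
\]
In particular, the average score is at most $\delta$.
\item If $t'\le t$ coordinatewise, then $\tau^\Delta_i(t)\le\tau_i^\Delta(t')+(t_i-t_i')/\Delta$ for every $i$.
\item If $c\ge0$, then $\tau^\Delta(t-c\one)\le\tau^\Delta(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\ell(A_U,C_U)=\sum_k\one[i_k\in U]\,W_k\,a_{i_k}^\top(A_U+C_U)^{-1}a_{i_k}$. The $m$ terms have the same distribution, and by~\eqref{eq:sm} the first has expectation $\frac1n\sum_{i\in U}\tau_i^\Delta(t)$. For the last claim, take $U=[n]$ and use $\ell\le D=\delta m$.

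(b) Fix the matrix $M$ of a trial for $t$, and put $g(s):=\psi(e^sa_i^\top M^{-1}a_i)\in[0,1]$. The expectation over $\xi_1$ in~\eqref{eq:score} is $\frac1\Delta\int_{t_i}^{t_i+\Delta}g$. Moving the interval of integration to $[t_i',t_i'+\Delta]$ lowers this by at most $(t_i-t_i')/\Delta$. Replacing $t$ by $t'$ inside $M$ then decreases $M$, which can only increase $g$.

(c) Multiplying all weights by $e^{-c}$ has the same effect on~\eqref{eq:score} as replacing $I$ by $e^cI$ in $M$.
\end{proof}

Fix a phase $j$ and its starting vector $t^{(j-1)}$. For $y\in\R^n_{\ge0}$, write
\[
\tau(y):=\tau^{\Delta_j}\bigl(t^{(j-1)}-\Delta_jy\bigr),\qquad T(y)_i:=(1-\gamma)\max\{0,\ y_i+\tau_i(y)-\beta_j\}.
\]
Thus $T$ performs one round without any error.

\begin{lemma}
\label{l:contraction}
In the maximum norm, $T$ is a $(1-\gamma)$-contraction and $\tau$ is $2$-Lipschitz. The unique fixed point $y^*$ of $T$ satisfies
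\begin{equation}
\label{eq:fixed}
\tau_i(y^*)\le\beta_j\ \text{ if }y_i^*=0,\qquad \tau_i(y^*)=\beta_j+\frac{\gamma}{1-\gamma}\,y_i^*\ \text{ if }y_i^*>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $S(y):=y+\tau(y)$. By Lemma~\ref{l:scores}(b), $y\le y'$ implies $S(y)\le S(y')$. By Lemma~\ref{l:scores}(c), $S(y+c\one)\le S(y)+c\one$ for $c\ge0$. So for arbitrary $y,y'$ and $c:=\|y-y'\|_\infty$,
\[
S(y')\le S(y+c\one)\le S(y)+c\one .
\]
By symmetry, $S$ is $1$-Lipschitz. Both Lipschitz claims follow. Banach's theorem gives $y^*$, and~\eqref{eq:fixed} restates the equation $T(y^*)=y^*$.
\end{proof}

By~\eqref{eq:fixed}, the scores at the fixed point are close to their target as long as $y^*$ is not too large. This is what the previous phase provides.

\begin{lemma}[Proximity]
\label{l:proximity}
Let $j\ge1$, and suppose that $\tau^{\Delta_{j-1}}_i(t^{(j-1)})\le\beta_j-\sigma$ for all $i$. Then the fixed point of phase $j$ satisfies $\|y^*\|_\infty\le R$.
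\end{lemma}

\begin{proof}
Write $\Delta:=\Delta_j$, so that $\Delta_{j-1}=2\Delta$. For an integer $h\ge0$, let $U_h:=\{i:y^*_i>h\}$. We compare two trials with the same $i_k$ and $\xi_k$. The old trial uses $t^{(j-1)}$ and noise level $2\Delta$. The new trial, marked by primes, uses $t^{(j-1)}-\Delta y^*$ and noise level $\Delta$. Then
\[
W_k'/W_k=e^{-\Delta(y^*_{i_k}+\xi_k)} .
\]
Put $c:=e^{-\Delta(h+1)}\le1$. The ratio above is at most $c$ when $i_k\in U_{h+1}$, and at least $c$ when $i_k\notin U_h$. Since $U_{h+1}\subseteq U_h$, we get
\[
A'_{U_{h+1}}\preceq c\,A_{U_h}\qquad\text{and}\qquad C'_{U_{h+1}}\succeq c\,C_{U_h}.
\]
The monotonicity and scale invariance of~\eqref{eq:ell} give $\ell(A'_{U_{h+1}},C'_{U_{h+1}})\le\ell(A_{U_h},C_{U_h})$. Taking expectations, and using Lemma~\ref{l:scores}(a) and~\eqref{eq:fixed},
\[
\beta_j|U_{h+1}|\ \le\sum_{i\in U_{h+1}}\tau_i(y^*)\ \le\ \sum_{i\in U_h}\tau_i^{2\Delta}(t^{(j-1)})\ \le\ (\beta_j-\sigma)|U_h| .
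\]
As $\beta_j\le2\delta$, it follows that $|U_R|\le ne^{-R\sigma/(2\delta)}\le1/2$. So $U_R$ is empty.
\end{proof}

Call a round \emph{accurate} if it replaces $y$ by a vector within $\eta$ of $T(y)$ in the maximum norm. Conditioned on the earlier rounds, the whole vector $t$ is fixed and the $Z$ trials are independent. By Hoeffding's inequality and a union bound over $i$, every $\hat\tau_i$ is within $\eta/2$ of $\tau_i(y)$, except with probability at most $2ne^{-Z\eta^2/2}\le\varphi/(K(J+1))$. Rounding $y$ contributes an error of at most $\eta/4$, and so does the approximation of exponentials in Section~\ref{sec:impl}. Hence all rounds are accurate with probability at least $1-\varphi$.

\begin{lemma}
\label{l:phases}
If all rounds are accurate, then $t:=t^{(J)}$ satisfies $\tau_i^{\Delta_J}(t)\le\delta(1+\delta)$ for all $i$, and $\max_it_i\ge\nu G$.
\end{lemma}

\begin{proof}
Consider a phase $j$ whose fixed point satisfies $\|y^*\|_\infty\le R+5$. Each round multiplies the distance to $y^*$ by at most $1-\gamma$ and then adds at most $\eta$. So at the end of the phase,
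\begin{equation}
\label{eq:err}
\|y-y^*\|_\infty\le(1-\gamma)^K(R+5)+\frac\eta\gamma\le\frac\sigma8+\frac\sigma8=\frac\sigma4 .
\end{equation}
By Lemma~\ref{l:contraction}, for all $i$,
\begin{equation}
\label{eq:inv}
\tau_i^{\Delta_j}(t^{(j)})\le\beta_j+2\gamma(R+5)+2\cdot\frac\sigma4=\beta_j+\sigma .
\end{equation}

We check that phase $0$ is of this kind. Suppose $y_i^*>0$ there. By~\eqref{eq:fixed}, and since $M\succeq I$,
\[
\delta<\tau_i(y^*)\le e^{(R+3-y_i^*)\Delta_0+\Delta_0+b}.
\]
As $\Delta_0\ge b+\ln(1/\delta)$, this gives $y_i^*\le R+5$. So~\eqref{eq:inv} holds for $j=0$. Now~\eqref{eq:inv} for phase $j-1$ is the hypothesis of Lemma~\ref{l:proximity} for phase $j$, because $\beta_{j-1}+\sigma=\beta_j-\sigma$. By induction, every later phase has $\|y^*\|_\infty\le R$ and satisfies~\eqref{eq:err} and~\eqref{eq:inv}. The case $j=J$ is the first claim.

For the second claim, recall that the average score is at most $\delta=\beta_0$. By~\eqref{eq:fixed}, the fixed point of phase $0$ must therefore have a zero coordinate $i$. By~\eqref{eq:err}, the log-weight of $i$ drops by at most $\Delta_0$ in phase $0$, and by at most $(R+1)\Delta_j$ in phase $j\ge1$. It ends at no less than $(R+3)\Delta_0-\Delta_0-(R+1)\Delta_0=\nu G$.
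\end{proof}

It remains to pass from sampled scores to true leverage scores, and to remove the identity matrix from $M$. The threshold $\theta$ serves the second purpose. It is needed when many points lie on a common flat, since the output may then have to lie exactly on that flat.

\begin{lemma}
\label{l:truncate}
If $t$ satisfies the conclusion of Lemma~\ref{l:phases}, then $w$ is $(1+8\delta)D$-balanced with probability at least $1-\varphi$ over the choice of $\theta$.
\end{lemma}

\begin{proof}
Let $H:=\frac1n\sum_ie^{t_i}a_ia_i^\top$. Since $\Delta_J\le\delta$, the matrix of a trial satisfies $\E M\preceq\bar M:=me^\delta(I+H)$. The function~\eqref{eq:sm} is convex and nonincreasing in $M$, so Jensen's inequality gives
\[
\psi\bigl(e^{t_i}a_i^\top\bar M^{-1}a_i\bigr)\le\E\,\psi\bigl(e^{t_i}a_i^\top M^{-1}a_i\bigr)\le\tau_i^{\Delta_J}(t)\le\delta(1+\delta).
\]
Hence $e^{t_i}a_i^\top\bar M^{-1}a_i\le\delta(1+\delta)/(1-2\delta)\le\delta e^{4\delta}$. By the Cauchy--Schwarz inequality and $\delta m=D$,
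\begin{equation}
\label{eq:reg}
e^{t_i}\ip{a_i}v^2\le e^{5\delta}D\cdot v^\top(I+H)v\qquad\text{for all $i$ and $v$.}
\end{equation}

Let $V_s:=\spn\{a_i:t_i\ge s\}$. The spaces $V_0\supseteq V_G\supseteq\dots\supseteq V_{\nu G}$ are all nonzero, and fewer than $D$ of the inclusions are strict. So $V_\theta=V_{\theta+G}$ with probability at least $1-D/\nu\ge1-\varphi$. Assume this, call the common space $V$, and let $H_\theta$ be the part of the sum defining $H$ over the indices with $t_i\ge\theta$.

Choose a basis of $V$ among the vectors $a_i$ with $t_i\ge\theta+G$. Its Gram matrix has a positive integer determinant and eigenvalues at most $De^b$, so its least eigenvalue is at least $(De^b)^{-D}$. For $v\in V$, the choice of $G$ now gives
\[
v^\top H_\theta v\ \ge\ \frac{e^{\theta+G}}n\,(De^b)^{-D}\|v\|^2\ \ge\ \frac2\delta\,e^{\theta+b}\|v\|^2 .
\]
On the other hand, $I+H-H_\theta\preceq(1+e^{\theta+b})I\preceq2e^{\theta+b}I$. Thus $v^\top(I+H)v\le(1+\delta)\,v^\top H_\theta v$ for $v\in V$. Combining this with~\eqref{eq:reg} and the definition of $w$, we get
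\[
w_i^2\ip{a_i}v^2\ \le\ e^{7\delta}D\cdot v^\top H_\theta v\ \le\ \frac{(1+8\delta)D}n\sum_kw_k^2\ip{a_k}v^2
\]
for all $i$ and all $v\in V$. The two outer expressions depend only on the orthogonal projection of $v$ onto $V$, so the inequality holds for all $v\in\R^D$. Finally, $w\ne0$ because $V\ne\{0\}$.
\end{proof}

Lemmas~\ref{l:phases} and~\ref{l:truncate} prove the first assertion of Theorem~\ref{thm:balance}.

\subsection{Implementation and Bit-Complexity}
\label{sec:impl}

We now prove the resource bounds of Theorem~\ref{thm:balance}. For each trial we store only $M^{-1}$ and $\xi_1$. The entire history of $y_i$ and $t_i$ is determined by the stored noise values and the at most $Q$ numbers $a_i^\top M^{-1}a_i$.

For $N$ given points and one stored matrix, these numbers come from the product of a $D\times D$ matrix and a $D\times N$ matrix, in time $O((N+D)D^{\omega-1})$. Hence the current log-weights of $N$ points can be recovered in time $O(Q(N+D)D^{\omega-1})$, plus $(\Lambda/\delta)^{O(1)}$ scalar operations per point. This is the claimed evaluation time.

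A new trial draws $m-1$ points, recovers their log-weights, and then forms and inverts $M$. In total we use fewer than $Qm=D(\Lambda/\delta)^{O(1)}$ samples, and the matrix operations take time $O(Q^2mD^{\omega-1})=D^\omega(\Lambda/\delta)^{O(1)}$.

Next we describe the scalar operations. Since $\hat\tau_i\le1$, every run keeps $0\le y_i\le1/\gamma$, whether or not its rounds are accurate. So the rounding of $y_i$ is a binary search with $O(\Lambda)$ steps, and all exponents have absolute value at most $L=O(\Delta_0/\gamma)$, where $\log L=O(\Lambda)$.

We replace each exponential $e^{t_i+\Delta\xi}$ by a rational number within a factor $e^{\pm\eta/2}$ of it. This needs $O(\Lambda)$ bits of $\xi$ and $O(\Lambda)$ operations: divide the exponent by $2^{\lceil\log_2L\rceil}$, sum $O(\Lambda)$ terms of the Taylor series, and square $\lceil\log_2L\rceil$ times. The argument of $\psi$ in~\eqref{eq:score} then changes by a factor of at most $e^{\eta}$. The function $s\mapsto\psi(e^s)$ is $\frac14$-Lipschitz, so $\hat\tau_i$ changes by at most $\eta/4$, as we assumed above. The weights $w_i$ are computed in the same way. This completes the proof of Theorem~\ref{thm:balance}.

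The rational approximations have $L\Lambda^{O(1)}$ bits. Every stored matrix is the inverse of a matrix built directly from these numbers and input vectors, and $y$ is rounded after every round. Lengths therefore do not compound from round to round, and they remain polynomial in $d$, $B$, $1/\delta$, $1/\varphi$ and $\log n$.

\section{Computing a Tverberg Partition}
\label{sec:tverberg}

For balanced weights, the point $\pi(\bar z)$ lies in the convex hull of a random set of $O(d\log d)$ points. To write down the coefficients, we take two independent samples and let each one correct the error in the mean of the other.

\begin{lemma}
\label{l:hull}
Let $w$ be $2D$-balanced. Let $X$ and $X'$ be independent random subsets of $[n]$, each containing every index independently with probability $\rho$, where $N:=\rho n\ge300D\ln D$. With probability at least $9/10$, solving two $D\times D$ linear systems expresses $\pi(\bar z)$ as a convex combination of the points indexed by $X\cup X'$.
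\end{lemma}

\begin{proof}
We use the vectors $u_i$ of~\eqref{eq:iso}, with $\kappa=2D$. Put
\[
\bar u:=\frac1n\sum_iu_i,\qquad g:=\frac1N\sum_{i\in X}u_i,\qquad A:=\frac1N\sum_{i\in X}u_iu_i^\top ,
\]
and define $g'$ and $A'$ from $X'$ in the same way. When $A$ and $A'$ are invertible on $V$, set
\[
\lambda_i:=1+\ip{u_i}{A^{-1}(\bar u-g')}\quad(i\in X),\qquad \lambda_i':=1+\ip{u_i}{A'^{-1}(\bar u-g)}\quad(i\in X').
\]
Then
\[
\frac1N\sum_{i\in X}\lambda_iu_i+\frac1N\sum_{i\in X'}\lambda'_iu_i=(g+\bar u-g')+(g'+\bar u-g)=2\bar u .
\]
Suppose all the coefficients are nonnegative. Applying $\Sigma^{1/2}$ writes $\bar z$ as a nonnegative combination of the $a_i$ with $i\in X\cup X'$. Dividing by the last coordinate gives the required convex combination.

By Lemma~\ref{l:tails}(c), $A\succeq I_V/2$ except with probability at most $De^{-N/(8\kappa)}$. Condition on such an $X$, fix $i\in X$, and put $h:=A^{-1}u_i$, so that $\|h\|^2\le4\kappa$. Then
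\[
1-\lambda_i=\frac1N\sum_{k=1}^n\bigl(\one[k\in X']-\rho\bigr)\ip h{u_k}.
\]
The terms are independent and centered. Each has absolute value at most $2\kappa/N$, and their total variance is at most $\rho n\|h\|^2/N^2\le4\kappa/N$. By Bernstein's inequality, $\lambda_i<0$ with probability at most $e^{-N/(10\kappa)}$. We have $\E|X|=N$, and the same argument applies with $X$ and $X'$ exchanged. So the total failure probability is at most
\[
2(D+N)e^{-N/(20D)}\le4Ne^{-N/(20D)}\le1200\,D^{-14}\ln D<\tfrac1{10}.
\]
Here we used $D\ge2$ and the fact that $Ne^{-N/(20D)}$ decreases for $N\ge20D$.

No square roots are needed in the computation. Indeed, $\lambda_i=1+w_i\ip{a_i}v$ for any solution $v$ of
\[
\Bigl(\sum_{k\in X}w_k^2a_ka_k^\top\Bigr)v=N\bar z-\sum_{k\in X'}w_ka_k ,
\]
and symmetrically for $\lambda'_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tverberg}]
Let $r:=\lfloor n/(600D\ln D)\rfloor$. If $r\le1$, a single part suffices. Otherwise, compute and verify $2D$-balanced weights as in the proof of Theorem~\ref{thm:main}(ii), and put $\rho:=1/(2r)$.

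Give each index a uniformly random color in $[r]$. Independently, mark it \emph{first}, \emph{second}, \emph{both} or \emph{neither}, with probabilities $\frac{1-\rho}2$, $\frac{1-\rho}2$, $\frac\rho2$ and $\frac\rho2$. For a fixed color, let $X$ consist of its indices marked first or both, and let $X'$ consist of those marked second or both. An index lies in both sets with probability $\rho^2$, and in a specified one only with probability $\rho(1-\rho)$. So the pair $(X,X')$ is distributed as in Lemma~\ref{l:hull}.

Accept a color if the procedure of that lemma produces a valid convex combination. By Markov's inequality, at least $r/2$ colors are accepted with probability at least $4/5$. If fewer are accepted, we color again. The accepted classes are disjoint, and their convex hulls all contain $\pi(\bar z)$. We add all remaining points to one of them, with coefficient zero. A color with $n'$ points takes time $O((n'+D)D^{\omega-1})$, so one coloring takes time $O(nD^{\omega-1})$.
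\end{proof}

\section{A Lower Bound on the Number of Coordinates Read}
\label{sec:lower}

We place a moment curve in a random flat. A deep point must lie in this flat, but it cannot lie in the convex hull of a few input points. Each of many coordinates must therefore be read at many points.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $s:=\lfloor d/4\rfloor$, $r:=d-2s$, $C:=(n+1)^{2s}$ and $\Gamma:=20dC(2s+1)$. Choose polynomials $g_1,\dots,g_r$ of degree at most $2s$ whose coefficients are independent and uniform in $\{1,\dots,\Gamma\}$, and set
\[
p_i:=\bigl(i,i^2,\dots,i^{2s},g_1(i),\dots,g_r(i)\bigr),\qquad i\in[n].
\]
The coordinates have $O(d\log n)$ bits. By averaging, it suffices to bound the success probability of a deterministic algorithm on this random input. Since $r(s+1)>d^2/8$, every run reads at most $s$ values of some $g_j$.

Fix $j$ and all the other polynomials. Let $\mathcal E$ be the set of choices $g=g_j$ for which the algorithm reads $g$ on a set $Y\subset[n]$ with $|Y|\le s$ and returns a point $x$ of depth at least $2$. We show that $\mathcal E$ has probability at most $e/(10d)$. A union bound over $j$ then proves the theorem.

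Let $g\in\mathcal E$. Let $\mu_x$ be the linear functional on polynomials of degree at most $2s$ defined by $\mu_x(1)=1$ and $\mu_x(X^k)=x_k$. As $x$ has positive depth, it is a convex combination $\sum_i\lambda_ip_i$. Hence $\mu_x(f)=\sum_i\lambda_if(i)$ for all such $f$, and $\mu_x(g)=x_{2s+j}$. Put $h:=\prod_{i\in Y}(X-i)^2$. Its coefficients are integers of absolute value at most $C$.

We claim that $\mu_x(h)>0$. Otherwise $\lambda$ is supported on $Y$. Pick $i_0\in Y$ with $\lambda_{i_0}>0$, and let $q$ be the polynomial of degree less than $|Y|$ that equals $1$ at $i_0$ and vanishes on the rest of $Y$. For a large constant $c$, the polynomial $f:=q-\lambda_{i_0}-ch$ is negative on $[n]\setminus\{i_0\}$ and satisfies $\mu_x(f)=0$. The closed halfspace $\{x':\mu_{x'}(f)\ge0\}$ then contains $x$ and at most one input point, a contradiction.

For an integer $l$ with $0\le l<10d$, consider $g':=g+lh$. It agrees with $g$ on $Y$, so the algorithm has the same run on $g'$ as on $g$. Thus $g'$ determines $Y$, $h$ and $x$. It then determines
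\[
l=\frac{\mu_x(g')-x_{2s+j}}{\mu_x(h)},
\]
and hence $g$. So the map $(g,l)\mapsto g'$ is injective. Each coefficient of $g'$ takes one of at most $\Gamma+20dC$ values, and therefore
\[
10d\,|\mathcal E|\le(\Gamma+20dC)^{2s+1}\le e\,\Gamma^{2s+1}.\qedhere
\]
\end{proof}

\section{Applications}
\label{sec:appl}

We revisit two of the applications considered by Dutta and Pisula~\cite{DP}. All input vectors have $B$-bit rational coordinates.

\subsection{Safe Points for Resilient Vector Consensus}

In the consensus protocol of Abbas, Shabbir, Li and Koutsoukos~\cite{ASLK}, a process receives $n$ vectors, of which an unknown set of at most $F$ come from faulty neighbours. It must compute a point in the convex hull of the other vectors. For arbitrary inputs this requires $F<n/(d+1)$. The algorithm of~\cite{DP} tolerates $\Omega(n/(d\log d\log\log d))$ faults with high probability.

\begin{corollary}
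Fix $\e\in(0,1/2)$. If $F<\frac{(1-\e)n}{2(d+1)}$, then a point in the convex hull of the non-faulty vectors can be computed, with no possibility of error, in expected time $\Ot((n+d)d^{\omega-1})$.
\end{corollary}

\begin{proof}
Take the point given by Theorem~\ref{thm:main}(ii). If it were outside that convex hull, some closed halfspace would contain it together with only faulty vectors, and its depth would be at most $F$.
\end{proof}

\subsection{Lower-Bounding a Convex Function}

Let $f:\R^d\to\R$ be convex, with an oracle that returns its value and a subgradient at any point. Har-Peled and Jones~\cite{HJ} use centerpoints to find a point $x$ with $f(x)\le\min_{p\in P}f(p)$. With the centerpoints of~\cite{DP}, this takes $O(d\log d\log\log d\cdot\log n)$ queries.

\begin{corollary}
For $n\ge2$, such a point can be found with $O(d\log n)$ oracle queries and in time $\Ot(d^{\omega+1}+nd^2)$, both in expectation.
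\end{corollary}

\begin{proof}
We follow the scheme of~\cite{HJ}. Run \FastCenter{} with $\e=p_f=1/4$ on the remaining points, obtaining $c$, and query a subgradient $g$ at $c$. Discard every $p$ with $\ip g{p-c}\ge0$; each of these satisfies $f(p)\ge f(c)$. When no point remains, return the queried point of least value.

With probability at least $3/4$, an iteration discards at least a $\frac3{8D}$-fraction of the remaining points. So after $k$ iterations the expected number of remaining points is at most $n(1-\frac1{4D})^k$. The expected number of iterations is therefore $O(D\log n)$, and the expected number of inner products computed for discarding is $O(nD)$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ASLK} W. Abbas, M. Shabbir, J. Li and X. Koutsoukos. Resilient distributed vector consensus using centerpoint. \emph{Automatica} 136, 2022.

\bibitem{ADWXXZ} J. Alman, R. Duan, V. Vassilevska Williams, Y. Xu, Z. Xu and R. Zhou. More asymmetry yields faster matrix multiplication. \emph{SODA}, 2025.

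\bibitem{Bert} D. P. Bertsekas. The auction algorithm: a distributed relaxation method for the assignment problem. \emph{Ann. Oper. Res.} 14, 1988.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{Cher} Y. Cherapanamjeri. Computing approximate centerpoints in polynomial time. \emph{FOCS}, 2024.

\bibitem{CEMST} K. L. Clarkson, D. Eppstein, G. L. Miller, C. Sturtivant and S.-H. Teng. Approximating center points with iterative Radon points. \emph{Int. J. Comput. Geom. Appl.} 6, 1996.

\bibitem{CLMMPS} M. B. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng and A. Sidford. Uniform sampling for matrix approximation. \emph{ITCS}, 2015.

\bibitem{CP} M. B. Cohen and R. Peng. $\ell_p$ row sampling by Lewis weights. \emph{STOC}, 2015.

\bibitem{CT} M. G. Crandall and L. Tartar. Some relations between nonexpansive and order preserving mappings. \emph{Proc. Amer. Math. Soc.} 78, 1980.

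\bibitem{DR} D. Dadush and A. Ramachandran. Strongly polynomial frame scaling to high precision. \emph{SODA}, 2024. arXiv:2402.04799.

\bibitem{DTK} I. Diakonikolas, C. Tzamos and D. M. Kane. A strongly polynomial algorithm for approximate Forster transforms and its application to halfspace learning. \emph{STOC}, 2023. arXiv:2212.03008.

\bibitem{DP} K. Dutta and K. Pisula. Near-optimal centerpoints in polynomial time in the ambient dimension. \emph{SODA}, 2026. Full version: arXiv:2611.24780.

\bibitem{FD} G. D. da Fonseca and K. Dutta. Centerpoints with few Radon points. arXiv:2611.32911, 2026.

\bibitem{Forster} J. Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{J. Comput. Syst. Sci.} 65, 2002.

\bibitem{Haj} M. Hajiaghayi. Exact Tverberg partitions and colorful Carath\'eodory in polynomial time. arXiv:2612.17339, 2026.

\bibitem{HJ} S. Har-Peled and M. Jones. Journey to the center of the point set. \emph{ACM Trans. Algorithms} 17, 2021.

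\bibitem{HZ} S. Har-Peled and T. Zhou. Improved approximation algorithms for Tverberg partitions. \emph{ESA}, 2021. arXiv:2007.08717.

\bibitem{IMH} O. H. Ibarra, S. Moran and R. Hui. A generalization of the fast LUP matrix decomposition algorithm and applications. \emph{J. Algorithms} 3, 1982.

\bibitem{JLT} A. Jambulapati, J. Li and K. Tian. Radial isotropic position via an implicit Newton's method. arXiv:2504.05687, 2025.

\bibitem{LLS} Y. Li, P. M. Long and A. Srinivasan. Improved bounds on the sample complexity of learning. \emph{J. Comput. Syst. Sci.} 62, 2001.

\bibitem{Rado} R. Rado. A theorem on general measure. \emph{J. London Math. Soc.} 21, 1946.

\bibitem{Tropp} J. A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.

\bibitem{Tyler} D. E. Tyler. A distribution-free $M$-estimator of multivariate scatter. \emph{Ann. Statist.} 15, 1987.

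\end{thebibliography}

\end{document}
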